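# Trading with Less Information: The Minimal Loss in a Large Market

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a market with $n$ buyers and $n$ sellers in which a designer chooses both the trading rules and what each trader learns about his own value. When traders know their values, the smallest loss of gains from trade compatible with budget balance is known to be of order $1/n$.

We prove that with information design the smallest loss is asymptotically $\kappa/(n\log n)$, and we give $\kappa$ in closed form. The lower bound covers all independent signals and all Bayesian mechanisms. It is attained in dominant strategies by pooling the best types of a vanishing share of the traders on one side of the market.

We also determine the loss when the market must earn a profit and when only some traders can be kept partly uninformed. Over a wide range the loss is linear in the required profit, whereas under full disclosure it is at least quadratic.

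**JEL Classification:** D44, D47, D82, D83.

## 1 Introduction

### 1.1 Motivation

Efficient trade among privately informed buyers and sellers requires a subsidy. A market that has to finance itself must therefore give up some gains from trade. How much does it lose when it is large?

If traders know their values, the answer is classical. With $n$ traders on each side, simple double auctions lose an amount of order $1/n$, which is a fraction of order $1/n^2$ of the available gains. No mechanism does better (Satterthwaite and Williams, 2002; Tatur, 2005).

Many markets also control what traders know, for instance through inspection rules or the grading of goods. Schottmüller (2023) allows the designer to choose information together with the mechanism. He interprets the remaining shortfall from the first best as the minimal loss due to asymmetric information, and studies it for one buyer and one seller. To our knowledge, even the order of this loss in a market with many traders has not been determined. The classical lower bound no longer applies, since less informed traders earn smaller rents. But the first best is computed from the true values, so withholding information is itself costly.

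Theorem 1 settles the question. The minimal loss is $(1+o(1))\kappa/(n\log n)$ for an explicit constant $\kappa$. With uniform values, $\kappa=1/16$. Information design thus beats every mechanism for informed traders by an unbounded factor, and this factor is only logarithmic.

The improvement comes from rare events. A few buyers learn their value only if it lies below a cutoff, which is set in the far tail of the distribution of the market price. On most occasions they trade as informed buyers would. When the price is unusually high, they are instead offered the good at the mean value above the cutoff, which leaves them no rent. The rent saved on such an occasion is of order one. The misallocation depends only on how far the price strays from the cutoff, and in the far tail that distance is of order $1/\sqrt{n\log n}$.

Theorem 2 gives the corresponding formula when the designer must raise revenue and may restrict the information of at most $k$ traders. The loss is proportional to the sum to be raised, including the deficit of efficient trade, and inversely proportional to the logarithm of $k$ divided by that sum. In particular, a market can earn a profit of $n^\beta$, for any $\beta<1$, with a loss that tends to zero. With informed traders the loss diverges for every $\beta>1/2$.

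### 1.2 Related Literature

Myerson and Satterthwaite (1983) show that bilateral trade cannot be efficient without a subsidy. Gresik and Satterthwaite (1989), McAfee (1992) and Rustichini, Satterthwaite and Williams (1994) bound the inefficiency of larger markets. Satterthwaite and Williams (2002) show that the rate of the double auction cannot be improved in the worst case. Tatur (2005) finds the sharp constant and the trade-off between revenue and efficiency, and attains them with a transaction fee. Information is exogenous in all of these papers.

The closest paper is Schottmüller (2023), who shows that optimal information in bilateral trade is a monotone partition and solves the case of binary types. Schottmüller (2022) studies public goods, where large groups optimally receive little information. In a market for private goods each trader's own value continues to matter, and our optimal designs inform almost everyone fully.

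The model of independent, privately observed signals is that of Bergemann and Pesendorfer (2007). Bergemann, Heumann and Morris (2022) write revenue as a sum of allocation increments, each priced at the lowest expected value that receives it, and show that pooling values raises this price. We use that representation in Proposition 1. Pooling only the highest values is optimal in the second-price auction (Bergemann, Heumann, Morris, Sorokin and Winter, 2022), and Cai, Li and Wu (2024) use binary signals and posted prices to bound revenue. These papers concern the revenue of a single seller. Our contribution is a sharp bound on the welfare cost of reducing rents in a two-sided market, together with a mechanism that attains it.

## 2 Model

### 2.1 Payoffs

There are $n$ buyers and $n$ sellers. Each seller owns one unit of a good, and each trader can hold at most one unit. Trader $i$ has value $\theta_i$ for holding a unit. Values are independent. They have distribution $F$ for buyers and $G$ for sellers, with densities $f$ and $g$ that are continuous and strictly positive on $[0,1]$.

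Let $x_i^0$ equal $1$ for a seller and $0$ for a buyer. A trader who holds a unit with probability $x_i$ and pays $t_i$ has utility $\theta_i(x_i-x_i^0)-t_i$.

### 2.2 Information and Mechanism

Traders initially know only $F$ and $G$. The designer chooses, for each trader, a signal $s_i$ whose distribution depends only on $\theta_i$. Signals are drawn independently and observed privately. We write $w_i(s_i)=\mathbb E[\theta_i\mid s_i]$. A trader is *fully informed* if $w_i=\theta_i$ almost surely. Different traders may have different signal structures.

A mechanism maps reported signals into payments and holding probabilities with $\sum_i x_i=n$. It must be Bayesian incentive compatible and give every trader nonnegative expected utility after every signal. By the revelation principle, direct mechanisms entail no loss of generality. A *design* consists of the signal structures and such a mechanism.

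### 2.3 The Minimal Loss

Let $x_i^*=1$ for the $n$ traders with the highest true values, and $x_i^*=0$ for the others. The *loss* of a design is
$$\Lambda=\mathbb E\sum_i\theta_i(x_i^*-x_i),$$
and its *revenue* is $\mathbb E\sum_i t_i$.

Let $L_n(R,k)$ be the infimum of the loss over designs with revenue at least $R$ in which at most $k$ traders are not fully informed. The minimal loss due to asymmetric information is $L_n(0,2n)$. The classical second best is $L_n(0,0)$.

### 2.4 Interpretation

**Limits on the designer.** The designer cannot charge for information before participation is decided, and cannot correlate signals. Entry fees, or side bets in the manner of Crémer and McLean (1988), would otherwise provide a different way to recover rents.

**Budget balance.** An expected budget constraint is no weaker than an ex post one, by the familiar construction of d'Aspremont and Gérard-Varet (1979). Let $\bar t_i(s_i)$ be interim payments with expected sum $R'\ge R$. Charge trader $i$
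$$\bar t_i(s_i)-\bar t_{i+1}(s_{i+1})+\mathbb E\bar t_{i+1}-(R'-R)/(2n),$$
with indices modulo $2n$. These payments always sum to $R$, and they preserve Bayesian incentives and interim participation.

**Symmetry between the two sides.** Replace every $\theta_i,x_i,x_i^0$ by $1-\theta_i,1-x_i,1-x_i^0$, and replace $t_i$ by $t_i-(x_i-x_i^0)$. Buyers and sellers exchange roles, while utilities, revenue and loss are unchanged. We therefore state results about a single trader for a buyer.

## 3 A First Example with Uniform Values

This section is an illustration, and the proofs do not rely on it.

Consider one buyer with a uniform value who can obtain a unit at a random price $P$. If he is informed and pays $P$, trade is efficient and his rent is $\mathbb E(1-P)^2/2$. In a large market with uniform values, $P$ is approximately normal with mean $1/2$ and variance $\sigma^2=1/(8n)$. Efficient trade runs a deficit close to $1/4$, which must be recovered from the traders' rents.

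**A transaction fee.** A fee $\delta$ lowers a trader's rent by about $\delta/2$ and destroys surplus $\delta^2/2$. Charging all $2n$ traders $\delta=1/(4n)$ covers the deficit, with a loss of about $1/(16n)$.

**Pooling the top.** Now fix $a<z$. The buyer learns his value if it is below $z$, and otherwise learns only that it is at least $z$. He is offered the price $P$ when $P\le a$, and the price $(1+z)/2$ when $P>a$. In the second event he buys exactly when $\theta\ge z$, and he earns nothing. Hence
$$\text{rent saved}=\tfrac12\mathbb E[(1-P)^2;\,P>a],\qquad \text{surplus lost}=\tfrac12\mathbb E[(P-z)^2;\,P>a].$$
The best cutoff is $z=\mathbb E[P\mid P>a]$. The loss per unit of rent saved is then about $4\operatorname{Var}(P\mid P>a)$.

If $a=1/2+K\sigma$ with $K$ large, this variance is about $\sigma^2/K^2$. Treating $k$ buyers in this way covers the deficit when $k\Pr(P>a)\approx2$, that is, when $K^2\approx2\log k$. The total loss is then about
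$$\frac1{16\,n\log k}.$$

The calculation ignores the effect of these buyers on the price, and it considers only one kind of signal. The next section addresses both points.

## 4 The Minimal Loss in a Large Market

### 4.1 The Rate and the Constant

Define the competitive price $p^*$ and the competitive volume $q$ by $1-F(p^*)=G(p^*)=q$. The rents of an informed buyer and an informed seller at price $p$ are
$$A(p)=\int(\theta-p)_+\,dF(\theta),\qquad B(p)=\int(p-\theta)_+\,dG(\theta).$$
We write $f^*,g^*,A^*,B^*$ for the values of these functions at $p^*$, and set
$$\lambda=\min\Big\{\frac{f^*}{A^*},\frac{g^*}{B^*}\Big\},\qquad D=\frac{q}{f^*+g^*},\qquad \sigma^2=\frac{2q(1-q)}{n(f^*+g^*)^2}.$$

**Theorem 1 (Minimal Loss).** *As $n\to\infty$,*
$$L_n(0,2n)=(1+o(1))\frac{\kappa}{n\log n},\qquad \kappa=\frac{\lambda q^2(1-q)}{2(f^*+g^*)^3}.$$
*This loss is attained asymptotically by designs in which truthful reporting is a dominant strategy and all but $o(n)$ traders are fully informed.*

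Section 4.2 compares an arbitrary design with the Vickrey–Clarke–Groves (VCG) mechanism. Section 4.3 bounds the rent that can be taken from one trader. Section 4.4 derives the lower bound, and Section 4.5 constructs designs that meet it.

We prove both bounds in the generality needed for Section 5. Fix sequences $R_n\ge0$ and $1\le k_n\le2n$, let $T_n=D+R_n$, and assume
$$\frac{\log(k_n/T_n)}{\log n}\longrightarrow\alpha>0.\tag{1}$$
Necessarily $\alpha\le1$. Theorem 1 is the case $R_n=0$, $k_n=2n$, $\alpha=1$.

Throughout, $c$ and $C$ denote positive constants that depend neither on $n$ nor on the design. All $o(\cdot)$ terms are uniform over designs and traders. A quantity is *negligible* if it is $O(n^{-j})$ for every $j$. We use the two scales
$$\tau=\frac{\sigma}{\sqrt{\log n}},\qquad \gamma_n=\frac{(\log n)^2}{n},$$
and note that $\gamma_n=o(\tau)$.

### 4.2 Comparison with Efficient Trade

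Let $p_+$ and $p_-$ be the $n$-th and $(n+1)$-th highest true values. Trader $i$'s *threshold* $P_i$ is the $n$-th highest value among the other traders. It is independent of $(\theta_i,s_i)$. It equals $p_-$ if $x_i^*=1$ and $p_+$ if $x_i^*=0$.

The VCG mechanism lets each informed trader trade at his threshold. His expected utility $U_i^*$ is $\mathbb EA(P_i)$ for a buyer and $\mathbb EB(P_i)$ for a seller. The expected deficit $D_n$ is the expectation of $p_+-p_-$ times the number of efficient trades.

For an arbitrary design, let $U_i$ be trader $i$'s expected utility. For $\gamma\ge0$, define
$$\ell_i(\gamma)=\mathbb E\big[(|\theta_i-P_i|-\gamma)_+\,|x_i-x_i^*|\big].$$

**Lemma 1 (Rents and Losses).** *For every design,*
$$\text{revenue}=\sum_i(U_i^*-U_i)-D_n-\Lambda.\tag{2}$$
*Moreover, $\Pr(p_+-p_->\gamma_n)$ is negligible, and*
$$\sum_i\ell_i(0)\le2\Lambda,\qquad \sum_i\ell_i(\gamma_n)\le\Lambda+\text{negligible}.\tag{3}$$

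**Proof.** Revenue equals gains from trade minus utilities. Subtracting this identity for VCG from the identity for the design gives (2).

Divide $[0,1]$ into equal cells of length between $\gamma_n/3$ and $\gamma_n/2$. If $p_+-p_->\gamma_n$, some cell contains no value. Each cell is empty with probability at most $e^{-c(\log n)^2}$, so this event has negligible probability.

Since $\sum_ix_i=\sum_ix_i^*$, for every $p\in[p_-,p_+]$ we have
$$\sum_i\theta_i(x_i^*-x_i)=\sum_i|\theta_i-p|\,|x_i-x_i^*|.\tag{4}$$
Use $p=p_-$ to bound the terms of $\sum_i\ell_i(0)$ with $x_i^*=1$, and $p=p_+$ to bound the others. This gives the first inequality in (3). The second follows from (4) and $|\theta_i-P_i|\le|\theta_i-p_+|+(p_+-p_-)$. ∎

We also need the distribution of the threshold well into its tail. Let $P$ be a buyer's threshold, with distribution $H$ and density $h$, and let
$$N=\big[p^*-5\sigma\sqrt{\log n},\;p^*+5\sigma\sqrt{\log n}\big].$$

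**Lemma 2 (Distribution of the Threshold).**

*(a) For large $n$, $h(p)\le Ch(p')$ whenever $p,p'\in N$ and $|p-p'|\le2\tau$. For each fixed $K_0$, $\sigma h$ is bounded away from zero on $[p^*-K_0\sigma,p^*+K_0\sigma]$.*

*(b) Let $a=p^*+K\sigma$, where $K=K_n\to\infty$ and $K\le4\sqrt{\log n}$. Both $\Pr(P>a)$ and $\Pr(P<p^*-K\sigma)$ are $\exp(-(\frac12+o(1))K^2)$, and*
$$\Pr(P>a)=(1+o(1))\,\sigma h(a)/K.$$
*Conditional on $P>a$, the density of $Y=K(P-a)/\sigma$ converges pointwise to $e^{-y}$. For large $n$ it is at most $2e^{-y/2}$ on the range where $P\in N$.*

*(c) $D_n\to D$.*

The proof is in the Appendix.

### 4.3 The Rent of a Single Trader

Fix a design and a buyer, and drop his index. Let $X(s)$ be his interim probability of holding a unit. For $\pi\in[0,1]$, define
$$S_\pi=\{s:X(s)>H(\pi)\},\qquad \omega(\pi)=\inf_{s\in S_\pi}w(s),\qquad d(\pi)=(\omega(\pi)-\pi)_+,$$
with $\omega(\pi)=1$ if $S_\pi$ is empty.

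We can think of the buyer's allocation as a stack of increments. The increment at height $H(\pi)$ would be sold at price $\pi$ under VCG. The design gives it to the signals in $S_\pi$, at a price of at most $\omega(\pi)$. Thus $d(\pi)$ is the markup on this increment.

The misallocation of the increment, ignoring errors smaller than $\gamma$, is
$$e_\gamma(\pi)=\mathbb E\big[(\theta-\pi-\gamma)_+\mathbf 1\{s\notin S_\pi\}+(\pi-\theta-\gamma)_+\mathbf 1\{s\in S_\pi\}\big].$$
For $a<b$, we also define
$$J_\gamma(a,b)=\int\min\Big\{\mathbb E[(\theta-P-\gamma)_+;\,a<P\le b],\ \mathbb E[(P-\theta-\gamma)_+;\,a<P\le b]\Big\}f(\theta)\,d\theta,$$
where the inner expectations are over $P$ alone. This is the least misallocation possible if one decision about each value must serve for all prices in $(a,b]$.

**Proposition 1 (Markups and Misallocation).** *For every design and every $\gamma\ge0$:*

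*(i) $\int e_\gamma\,dH\le\ell(\gamma)$.*

*(ii) $U^*-U\le\ell(0)+\int\min\{d(\pi),A(\pi)\}\,dH(\pi)$.*

*(iii) If $a<b\le\omega(a)-\gamma$, then $\int_a^be_\gamma\,dH\ge J_\gamma(a,b)$.*

*(iv) If the buyer is fully informed, then $\int d^2\,dH\le C\ell(0)$.*

Part (iii) is the central restriction. A markup at $a$ requires that no signal receiving that increment have an expected value between $a$ and $\omega(a)$. The design then cannot respond usefully to any price in that range.

**Proof.** Let $\psi(u)=\operatorname{sign}(u)(|u|-\gamma)_+$ and $u_s(\pi)=\mathbb E[\psi(\theta-\pi)\mid s]$. The function $u_s$ is nonincreasing, and
$$e_\gamma(\pi)=\mathbb E\,\psi(\theta-\pi)_+-\mathbb E\big[u_s(\pi)\mathbf 1\{s\in S_\pi\}\big].\tag{5}$$

(i) We have $\ell(\gamma)=\mathbb E\psi(\theta-P)_+-\mathbb E[\psi(\theta-P)x]$. Given $s$, the value $\theta$ is independent of $(P,x)$, and $P$ has distribution $H$. Among all $x\in[0,1]$ with conditional mean $X(s)$, the expectation of $u_s(P)x$ is largest when $x$ is concentrated on the lowest prices. Hence
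$$\mathbb E[\psi(\theta-P)x\mid s]=\mathbb E[u_s(P)x\mid s]\le\int u_s(\pi)\mathbf 1\{H(\pi)<X(s)\}\,dH(\pi).$$
Taking expectations and using (5) proves the claim.

(ii) Let $\bar t(s)$ be the interim payment, and put
$$V(w)=\max\Big\{0,\ \sup_s\big(wX(s)-\bar t(s)\big)\Big\}.$$
This function is convex, nondecreasing and nonnegative. By incentive compatibility and participation, $V(w(s))$ is the utility of signal $s$, and $X(s)$ is a subgradient at $w(s)$.

At any point of differentiability $w\le1$ with $w>\omega(\pi)$, we therefore have $V'(w)>H(\pi)$. Since $H(P)$ is uniform, $V'(w)\ge\int\mathbf 1\{\omega(\pi)<w\}\,dH(\pi)$. Integrating from $0$ to $w(s)$ and taking expectations gives
$$U\ge\int\mathbb E\big(w(s)-\omega(\pi)\big)_+\,dH(\pi).$$
The integrand is nonnegative. It is also at least
$$\mathbb E\big[(\theta-\omega(\pi))\mathbf 1\{s\in S_\pi\}\big]\ge A(\pi)-e_0(\pi)-d(\pi).$$
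Since $U^*=\int A\,dH$, we obtain $U^*-U\le\int(e_0+\min\{d,A\})\,dH$. Now apply (i).

(iii) Let $\pi\in(a,b]$. Then $S_\pi\subset S_a$. For $s\in S_a$, the inequality $\psi(u)\ge u-\gamma$ gives $u_s(\pi)\ge w(s)-\pi-\gamma\ge0$. Replacing $S_\pi$ by $S_a$ therefore weakly lowers (5), so
$$e_\gamma(\pi)\ge\mathbb E\big[(\theta-\pi-\gamma)_+\mathbf 1\{s\notin S_a\}+(\pi-\theta-\gamma)_+\mathbf 1\{s\in S_a\}\big].$$
Integrate over $\pi\in(a,b]$. For each $\theta$, the result is a convex combination of the two terms in the minimum that defines $J_\gamma(a,b)$.

(iv) Values in $(\pi,\omega(\pi))$ do not send signals in $S_\pi$. Hence $e_0(\pi)\ge(\min f)\,d(\pi)^2/2$, and (i) applies. ∎

### 4.4 The Lower Bound

Fix $\varepsilon\in(0,1)$, and let
$$\bar K=\sqrt{2(\alpha+\varepsilon)\log n},\qquad I=[p^*-\bar K\sigma,\;p^*+\bar K\sigma],\qquad \bar b=p^*+2\bar K\sigma.$$
Prices outside $I$ are too rare to matter. Inside $I$ we treat small and large markups separately, using two lemmas that are proved in the Appendix.

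**Lemma 3 (Small Markups).** *Let $\delta(\pi)=\min\{d(\pi),\tau\}$ on $I$, and $\delta(\pi)=0$ elsewhere. For large $n$ and every signal structure, $\int\delta^2\,dH\le C\ell(0)$.*

**Lemma 4 (Large Markups).** *Uniformly over $a\in I$,*
$$J_{\gamma_n}(a,\bar b)\ge(1-o(1))\,\frac{f^*\sigma^2}{2\bar K^2}\,\Pr(P>a).$$

**Proposition 2 (Cost of Reducing Rents).** *Under (1), every design in which at most $k_n$ traders are not fully informed satisfies*
$$\sum_i(U_i^*-U_i)\le o(T_n)+(1+o(1))\,\frac{4(\alpha+\varepsilon)\log n}{\lambda\sigma^2}\,\Lambda.\tag{6}$$

**Proof.** Consider first a buyer who is not fully informed. Let $\eta=1/\log n$, and let $E=\{\pi\in I:d(\pi)>\eta\}$. Distinguishing the cases $d\le\tau$, $\tau<d\le\eta$ and $d>\eta$, we have
$$\min\{d,A\}\le\mathbf 1\{\pi\notin I\}+\delta+\eta\,\frac{\delta^2}{\tau^2}+(A^*+o(1))\mathbf 1\{\pi\in E\}.\tag{7}$$

If $a\in E$, then $\omega(a)>a+\eta\ge\bar b+\gamma_n$ for large $n$. Parts (i) and (iii) of Proposition 1 give $\ell(\gamma_n)\ge J_{\gamma_n}(a,\bar b)$. Letting $a$ approach $\inf E$ in Lemma 4 yields
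$$A^*\Pr(P\in E)\le(1+o(1))\,\frac{2\bar K^2A^*}{\sigma^2f^*}\,\ell(\gamma_n)\le(1+o(1))\,\frac{2\bar K^2}{\lambda\sigma^2}\,\ell(\gamma_n).\tag{8}$$
For a seller, $B^*/g^*$ replaces $A^*/f^*$, and the final bound is the same.

For a fully informed trader, set $\delta=d$ on all of $[0,1]$ and use only $\min\{d,A\}\le\delta$. By Lemma 3, Proposition 1(iv) and (3),
$$\sum_i\int\delta_i^2\,dH_i\le C\Lambda.$$

We now sum Proposition 1(ii) over all traders. Five terms arise.

1. The terms $\ell_i(0)$ sum to at most $2\Lambda$.

2. By Lemma 2(b) and (1), prices outside $I$ contribute at most $k_nn^{-\alpha-\varepsilon+o(1)}=o(T_n)$.

3. By the Cauchy–Schwarz inequality, the terms $\delta_i$ contribute at most
$$C\sqrt{n\Lambda}\le\frac{CT_n}{(\log n)^{1/4}}+\frac{Cn(\log n)^{1/4}}{T_n}\Lambda.$$
Since $T_n\ge D>0$, this is $o(T_n)+o(n\log n)\Lambda$.

4. The third term of (7) contributes at most $C\eta\tau^{-2}\Lambda=O(n)\Lambda$.

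5. By (8) and (3), large markups contribute at most $(1+o(1))\,2\bar K^2\Lambda/(\lambda\sigma^2)+o(1)$.

The coefficient of $\Lambda$ in the last term has order $n\log n$ and dominates the others. This proves (6). ∎

If revenue is at least $R_n$, then (2) and Lemma 2(c) show that the left side of (6) is at least $(1-o(1))T_n$. Since $\varepsilon$ is arbitrary,
$$L_n(R_n,k_n)\ge(1-o(1))\,\frac{\lambda\sigma^2T_n}{4\alpha\log n}.\tag{9}$$
Inequality (6) is affine in utilities and loss, so (9) also holds if the designer publicly randomizes over designs.

### 4.5 An Asymptotically Optimal Design

By the symmetry of Section 2.4, we may assume $\lambda=f^*/A^*$. Fix $\varepsilon\in(0,1)$, and select
$$k=\min\big\{k_n,\lfloor n/(\log n)^3\rfloor\big\}$$
buyers. We call all other traders *ordinary*. Define $Q$, $a$, $K$, $z$ and $\mu$ by
$$Q=\frac{(1+\varepsilon)T_n}{kA^*}=\Pr(P>a),\qquad a=p^*+K\sigma,\qquad z=a+\frac\sigma K,\qquad \mu=\mathbb E_F[\theta\mid\theta\ge z].$$
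By (1), $Q=n^{-\alpha+o(1)}$. Lemma 2(b) and the monotonicity of $H$ then give $K^2=(2\alpha+o(1))\log n$.

**Information.** Ordinary traders learn their values. A selected buyer learns his value if it is below $z$, and otherwise learns only that it is at least $z$.

**Allocation.** An ordinary trader's score is his value. A selected buyer's score is $\min\{\theta,a\}$ if $\theta<z$, and $2$ if $\theta\ge z$. The $n$ highest scores hold the units, with ties broken by a fixed order of names.

**Payments.** Let $P_i'$ be the $n$-th highest score among the other traders. An ordinary trader who trades does so at price $P_i'$. A selected buyer who buys pays $P_i'$ if a score of $a$ would have secured him a unit, and pays $\mu$ otherwise. Traders who do not trade pay nothing.

Given the others' reports, each trader faces a posted price and receives his preferred outcome at that price. This is immediate for ordinary traders. For a selected buyer there are two cases. If the price is $P_i'\le a$, capping his score at $a$ does not change his purchase decision. If the price is $\mu$, only the pooled signal buys, and it is indifferent. Truthful reporting is therefore dominant, and participation holds for every profile of reports.

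**Proposition 3 (Performance of the Design).** *Under (1), this design has revenue at least $R_n$ for all large $n$, and its loss satisfies*
$$\Lambda\le(1+\varepsilon+o(1))\,\frac{\lambda\sigma^2T_n}{4\alpha\log n}.$$

The proof is in the Appendix. The selected buyers are numerous enough for $a$ to lie far in the tail. They are also few enough that their effect on the price is of smaller order than $\sigma/K$.

Letting $\varepsilon$ tend to zero slowly, Proposition 3 matches (9). Substituting $T_n=D$ and $\alpha=1$ completes the proof of Theorem 1.

## 5 Revenue and Limited Control over Information

A platform may have costs to cover, and it may be able to restrict the information of only some of its traders. Inequality (9) and Proposition 3 already prove the following result.

**Theorem 2 (Loss with a Revenue Requirement).** *If $R_n\ge0$ and $1\le k_n\le2n$ satisfy (1), then*
$$L_n(R_n,k_n)=(1+o(1))\,\frac{\lambda q(1-q)}{2\alpha(f^*+g^*)^2}\cdot\frac{D+R_n}{n\log n}.$$

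For comparison, Proposition 1 also gives a short proof of the quadratic cost of revenue under full disclosure, the setting of Tatur (2005).

**Proposition 4 (Full Disclosure).** *For all large $n$ and all $R\ge0$, $L_n(R,0)\ge c(D+R)^2/n$.*

**Proof.** By (2), (3), parts (ii) and (iv) of Proposition 1, and the Cauchy–Schwarz inequality,
$$R+D_n\le2\Lambda+C\sqrt{n\Lambda}.$$
Since $\Lambda\le n$, the right side is at most $(C+2)\sqrt{n\Lambda}$. Finally, $D_n\to D>0$. ∎

**Corollary 1 (Number of Partly Informed Traders).** *For $0<\alpha\le1$,*
$$L_n(0,\lceil n^\alpha\rceil)=(1+o(1))\frac{\kappa}{\alpha\,n\log n}.$$
*Hence any sequence of designs that attains the constant in Theorem 1 withholds information from $n^{1-o(1)}$ traders.*

**Corollary 2 (Profit at Vanishing Cost).** *For $0<\beta<1$, $L_n(n^\beta,2n)$ has order $n^{\beta-1}/\log n$, whereas $L_n(n^\beta,0)\ge cn^{2\beta-1}$.*

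Control over the information of $\sqrt n$ buyers thus already gives the optimal rate, with at most twice the optimal constant. The advantage over full disclosure is logarithmic when the market only has to break even. It becomes polynomial when the required profit is a positive power of $n$.

## 6 Conclusion

We determined the minimal loss due to asymmetric information in a large two-sided market, including its constant. The optimal designs leave almost all trade undistorted. They finance the market on the rare occasions when the price is extreme, by selling to a few partly informed traders at their expected value.

The results are asymptotic, and they require the designer to know the distributions of values. We have not characterized the exact optimum for a fixed $n$. Condition (1) also excludes a profit proportional to $n$. In that regime the partly informed traders are no longer a vanishing share of the market, and their effect on the price cannot be ignored.

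## 7 Appendix

**Proof of Lemma 2.** Let $W=[p^*-n^{-1/3},p^*+n^{-1/3}]$, which contains $N$ for large $n$. For $p\in W$, write $u=1-F(p)$ and $v=G(p)$, and define
$$\rho=\sqrt{uv}+\sqrt{(1-u)(1-v)},\qquad r=\frac{\sqrt{uv}}{\rho},\qquad \varphi(p)=-2n\log\rho.$$

We have $\rho=\cos\Delta$, where $\Delta=\arcsin\sqrt v-\arcsin\sqrt u$. The function $\Delta$ is continuously differentiable, with
$$\Delta(p^*)=0,\qquad \Delta'(p^*)=\frac{f^*+g^*}{2\sqrt{q(1-q)}}.$$
Hence $\varphi(p^*)=0$ and, uniformly on $W$,
$$\varphi'(p)=2n\Delta'\tan\Delta=(1+o(1))\frac{p-p^*}{\sigma^2}.\tag{10}$$

Fix integers $i,j,l$ with $i,j\ge0$, and consider independent binomial variables. Changing both success probabilities to $r$ gives the identity
$$\Pr\big(\mathrm{Bin}(n-i,u)-\mathrm{Bin}(n-j,v)=l\big)=\rho^{2n-i-j}\Big(\frac uv\Big)^{l/2}\Big(\frac{1-u}{1-v}\Big)^{(j-i-l)/2}\Pr\big(\mathrm{Bin}(n-i,r)-\mathrm{Bin}(n-j,r)=l\big).$$
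Uniformly on $W$, the numbers $u,v,r$ tend to $q$. By the local central limit theorem, the probability on the left is therefore
$$(1+o(1))\,\frac{e^{-\varphi(p)}}{\sqrt{4\pi nq(1-q)}}.\tag{11}$$

A buyer's threshold equals $p$ when one other trader has value $p$ and exactly $n-1$ of the remaining traders have higher values. Thus
$$h(p)=(n-1)f(p)\Pr\big(\mathrm{Bin}(n-2,u)-\mathrm{Bin}(n,v)=-1\big)+ng(p)\Pr\big(\mathrm{Bin}(n-1,u)=\mathrm{Bin}(n-1,v)\big).$$
By (11), uniformly on $W$,
$$h(p)=(1+o(1))\,\frac{e^{-\varphi(p)}}{\sigma\sqrt{2\pi}}.\tag{12}$$
For $p\notin W$, the expected number of values above $p$ differs from $n$ by at least $cn^{2/3}$. Hoeffding's inequality then shows that $\Pr(P\notin W)$ is negligible.

(a) By (10), $|\varphi'|\le C/\tau$ on $N$, and $\varphi$ is bounded on $[p^*-K_0\sigma,p^*+K_0\sigma]$. Both claims follow from (12).

(b) For $y\ge0$ with $a+\sigma y/K\in W$, equations (10) and (12) give
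$$\frac{h(a+\sigma y/K)}{h(a)}=(1+o(1))\exp\Big(-(1+o(1))\Big(y+\frac{y^2}{2K^2}\Big)\Big).$$
By dominated convergence,
$$\Pr(P>a,\,P\in W)=(1+o(1))\,\sigma h(a)/K=\exp\big(-(\tfrac12+o(1))K^2\big).$$
This is at least $n^{-9}$ for large $n$, so the part outside $W$ does not affect it. The claims about $Y$ follow from the same two displays. The lower tail is treated identically.

(c) A price $p$ lies between $p_-$ and $p_+$ exactly when the number of buyers above $p$ equals the number of sellers below $p$. That common number is then the number of efficient trades. Hence
$$D_n=\int_0^1nu\,\Pr\big(\mathrm{Bin}(n-1,u)-\mathrm{Bin}(n,v)=-1\big)\,dp.$$
On $W$, (11) and (12) show that the integrand is $(1+o(1))Dh(p)$. Outside $W$ it is negligible, by Hoeffding's inequality. ∎

The next two proofs use an elementary bound. Suppose that $h\ge h_0$ on $[a,a+\delta]\subset[0,1]$ and that $\gamma\le\delta/6$. For $\theta$ in the middle third of this interval, both expectations in the definition of $J_\gamma$ are at least $h_0\delta^2/72$. Therefore
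$$J_\gamma(a,a+\delta)\ge ch_0\delta^3.\tag{13}$$

**Proof of Lemma 3.** For each $\pi$ with $\delta(\pi)>0$, consider the interval $\Gamma_\pi=[\pi,\pi+\delta(\pi)]$. Its right endpoint is at most $\omega(\pi)$. Proposition 1(iii), Lemma 2(a) and (13) give
$$\int_{\Gamma_\pi}e_0\,dH\ge c\,\delta(\pi)^3h(\pi).$$

By the Vitali covering lemma, there is a countable disjoint subfamily $\{\Gamma_{\pi_j}\}$, with lengths $\delta_j$, such that every $\Gamma_\pi$ meets some $\Gamma_{\pi_j}$ with $\delta(\pi)\le2\delta_j$. In that case $\pi\in[\pi_j-2\delta_j,\pi_j+\delta_j]$. Using Lemma 2(a) again, and then Proposition 1(i),
$$\int\delta^2\,dH\le C\sum_j\delta_j^3h(\pi_j)\le C\sum_j\int_{\Gamma_{\pi_j}}e_0\,dH\le C\ell(0).\qquad∎$$

**Proof of Lemma 4.** Take any sequence $a_n=p^*+K_n\sigma\in I$. Passing to a subsequence, we may assume that $K_n$ is bounded above or tends to infinity.

Suppose first that $K_n\le K_0$. For large $n$, the interval $(a_n,\bar b]$ contains $(p^*+K_0\sigma,p^*+(K_0+1)\sigma]$. Lemma 2(a) and (13) give $J_{\gamma_n}(a_n,\bar b)\ge c\sigma^2$. This exceeds the required bound for large $n$, because $\bar K\to\infty$.

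Now suppose that $K_n\to\infty$. Substitute $P=a_n+\sigma Y/K_n$ and $\theta=a_n+\sigma t/K_n$. On this scale, $\gamma_n$ tends to zero and $\bar b$ tends to infinity. Let $Z$ be a standard exponential variable. Lemma 2(b), the continuity of $f$ and Fatou's lemma give
$$\liminf\frac{K_n^2\,J_{\gamma_n}(a_n,\bar b)}{\sigma^2\Pr(P>a_n)}\ge f^*\int\min\{\mathbb E(t-Z)_+,\ \mathbb E(Z-t)_+\}\,dt.$$
The first term is the smaller one exactly when $t\le\mathbb EZ$. The integral therefore equals $\operatorname{Var}(Z)/2=1/2$. Since $K_n\le\bar K$, the claim follows. ∎

**Proof of Proposition 3.**

*Step 1: A good event.* Let
$$m=\Big\lceil C_1k\sqrt{(\log n)/n}+(\log n)^2\Big\rceil,\qquad \zeta=C_2m/n,$$
with constants chosen below. For large $n$ we have $n^{\alpha/2}\le k\le n/(\log n)^3$. Therefore
$$m^2/k=O\big((\log n)^{-2}\big),\qquad m=o(k),\qquad \zeta=o(\tau).\tag{14}$$

Let $\Omega$ be the event that the following three conditions hold:

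- $|p_+-p^*|\le4\sigma\sqrt{\log n}$.
- At most $m$ selected buyers have values in $N$.
- Every interval of length $\zeta$ in $[0,1]$ contains at least $m+2$ and at most $C_3m$ of the $2n$ values.

The first condition fails with probability $O(n^{-7})$, by Lemmas 1 and 2(b). For large $C_1$, the second fails with negligible probability, by a Chernoff bound. For large $C_2$, and then large $C_3$, the same is true of the third. To see this, apply Chernoff bounds to the cells of a grid with mesh between $\zeta/4$ and $\zeta/3$, and use $m\ge(\log n)^2$. Hence $\Pr(\Omega^c)=O(n^{-7})$.

*Step 2: Thresholds move little.* Let $M(p)$ and $M'(p)$ count the values and the scores above $p$. The two counts agree for $p<a$. For $p\in N$, they can differ only through selected buyers with values in $N$. On $\Omega$, therefore,
$$M'(p_++\zeta)\le(n-1)-(m+2)+m<n,$$
$$M'(p_+-\zeta)\ge(n-1)+(m+2)-m=n+1.$$
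Thus the $n$-th and $(n+1)$-th highest scores lie within $\zeta$ of $p_+$, and so does $p_-$. It follows that all $P_i$ and $P_i'$ lie within $\zeta$ of $p_+$.

If $p_+<a$, the allocation is efficient and $P_i'=P_i$ for every $i$. Let $\Omega_1=\Omega\cap\{p_+\ge a\}$. On $\Omega_1$, every threshold is at least $a-\zeta$. By Lemma 2 and (14),
$$\Pr(|P-a|\le2\zeta)\le C\zeta h(a)=o(Q),\qquad\text{so}\qquad \Pr(\Omega_1)\le(1+o(1))Q.\tag{15}$$

*Step 3: Rents.* An ordinary trader's utility is $\mathbb EA(P_i')$ or $\mathbb EB(P_i')$. Both functions are $1$-Lipschitz, so
$$U_i\le U_i^*+O(\zeta Q)+O(n^{-7}).$$

A selected buyer earns nothing at the price $\mu$. At a price $P_i'\le a$ he earns $A(P_i')$, because all pooled values exceed that price. Hence
$$U_i\le\mathbb E[A(P_i');\,P_i'\le a]\le U_i^*-\mathbb E[A(P_i);\,P_i>a+2\zeta]+O(\zeta Q)+O(n^{-7}).$$
By (15) and Lemma 2(b), the subtracted expectation is $(1+o(1))A^*Q$. Since $n\zeta Q=O(mQ)=o(kQ)$, summing over traders gives
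$$\sum_i(U_i^*-U_i)\ge(1+o(1))\,kA^*Q=(1+\varepsilon+o(1))\,T_n.\tag{16}$$

*Step 4: Loss.* We use (4) with $p=p_+$. The event $\Omega^c$ contributes $O(n^{-6})$, and $\Omega\setminus\Omega_1$ contributes nothing.

On $\Omega_1$, a misallocated ordinary trader has a value between $P_i$ and $P_i'$, and hence within $\zeta$ of $p_+$. There are $O(m)$ such traders. By (14) and (15), their expected contribution is
$$O(m\zeta Q)=O\Big(\frac{m^2Q}{n}\Big)=o\Big(\frac{kQ}{n\log n}\Big).$$

A selected buyer can be misallocated on $\Omega_1$ in three ways:

- He has $\theta_i\ge z$ and holds a unit inefficiently. Then $z\le\theta_i\le P_i$.
- He has $\theta_i<z$ and inefficiently holds no unit. Then $P_i\le\theta_i<z$.
- He has $\theta_i<z$ and holds a unit inefficiently. Then $P_i-2\zeta\le P_i'\le\theta_i\le P_i$.

In every case $P_i\in N$, $P_i\ge a-\zeta$, and $|\theta_i-p_+|\le|\theta_i-P_i|$. Since $\theta_i$ is independent of $P_i$, his expected contribution is at most
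$$(f^*+o(1))\,\mathbb E\Big[\tfrac12(P-z)^2+2\zeta^2;\ P\ge a-\zeta,\ P\in N\Big].$$

The term $2\zeta^2$ and the range $a-\zeta\le P\le a$ each contribute $o(Q\sigma^2/K^2)$, by (14) and (15). For $P>a$ we have $P-z=(Y-1)\sigma/K$. Lemma 2(b) and dominated convergence give
$$\mathbb E[(Y-1)^2\mathbf 1\{P\in N\}\mid P>a]\to1.$$
Summing over the $k$ selected buyers and adding the ordinary traders,
$$\Lambda\le(1+o(1))\,\frac{kQf^*\sigma^2}{2K^2}=(1+\varepsilon+o(1))\,\frac{\lambda\sigma^2T_n}{4\alpha\log n}.$$

*Step 5: Revenue.* The last bound is $o(T_n)$. By (2), (16) and Lemma 2(c), revenue is at least $(1+\varepsilon+o(1))T_n-D$. This exceeds $R_n$ for all large $n$. ∎
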